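\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{tm}{Theorem}

\newcommand{\proj}{\mathbb P}
\newcommand{\aff}{\mathbb A}
\newcommand{\com}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\GG}{\mathbf G}
\newcommand{\PP}{\mathbf P}
\newcommand{\BB}{\mathbf B}
\newcommand{\TT}{\mathbf T}
\newcommand{\UU}{\mathbf U}
\newcommand{\Aff}{\mathbf{Aff}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cMb}{\overline{\mathcal M}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bpf}{\noindent {\em Proof.} }
\newcommand{\epf}{\qed \vspace{10pt}}

\begin{document}

\title{The low degree topology of the moduli space of maps to homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\pagestyle{plain}
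\setcounter{section}{-1}
\section{Introduction}

Let $\GG$ be a connected complex semisimple group, $\PP$ a parabolic subgroup, and $X=\GG/\PP$. The Schubert curves $P_i$, $i\in I$, give a basis of $H_2(X,\Z)$. Fix an effective class and set
$$\beta=\sum_{i\in I}a_i[P_i],\qquad |a|=\sum_i a_i,\qquad \Sigma_a=\prod_i\Sigma_{a_i},$$
where $\Sigma_k$ is the symmetric group. We write $\cM=\cMb_{g,n}(X,\beta)$ for the stack of stable maps, assumed non-empty, and $M$ for its coarse space. In positive genus, $M$ is usually singular and reducible. Kim and Pandharipande proved that $M$ is connected [KP]. They proved the same for the space $\Mb_{\tau,n}(X,\beta_\tau)$ attached to a stable modular graph $\tau$, which is the fiber product of the vertex moduli spaces along the edges [BM]. Both results can be strengthened.

\begin{tm}\label{t1}
$\Mb_{g,n}(\GG/\PP,\beta)$ and $\Mb_{\tau,n}(\GG/\PP,\beta_\tau)$ are simply connected. So are the corresponding stacks.
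\end{tm}

Connectedness says that $H_0(M)$ is spanned by a point. Our main result extends this through degree $4$, with no hypothesis on $g$, $n$, $\beta$ or $X$.

\begin{tm}\label{t2}
The rational homology of $\Mb_{g,n}(\GG/\PP,\beta)$ in degrees at most $4$ is spanned by algebraic cycles. Thus $H^1$ and $H^3$ vanish, and $H^2$ and $H^4$ are pure of Hodge types $(1,1)$ and $(2,2)$.
\end{tm}

In degrees $2$ and $3$ there is an integral statement. Assume
\begin{equation}\label{stable}
2g-2+n+|a|>0.
\end{equation}
This excludes only the cases $g=0$, $n+|a|\leq 2$. Let $o\in X$ be the common point of the $P_i$. A {\em comb} is obtained from a stable curve with $n+|a|$ markings, contracted to $o$, by attaching $a_i$ copies of $P_i$ for each $i$ at the last $|a|$ markings. The combs, which appear in [KP] as limits under a torus action, form a closed subset $F\subset M$ homeomorphic to $\Mb_{g,n+|a|}/\Sigma_a$.

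Let $I^+=\{i: a_i>0\}$ and $I^0=I\setminus I^+$. The Schubert surfaces of $X$ are indexed by certain products of two simple reflections. Let $\rho'$ count those products which involve no reflection indexed by $I^0$, and let
$$\rho=\rho'+|I^0|+n|I^+|+\#\{i\in I^+: g+a_i\geq 2\}.$$

\begin{tm}\label{t3}
Assume \eqref{stable}. Then
$$\pi_2(M)\cong \pi_2(\Mb_{g,n+|a|}/\Sigma_a)\oplus\Z^\rho,$$
and $H_3(F,\Z)\to H_3(M,\Z)$ is surjective.
\end{tm}

Let $\pi$ be the universal curve over $\cM$, $\omega$ its dualizing class, and $f$ the universal map. Let $D_i\in H^2(X,\Q)$ be the basis dual to the $[P_i]$. Consider the following classes in $H^2(M,\Q)$:
\begin{enumerate}
\item[(a)] the Hodge class $\lambda$, the classes $\psi_1,\ldots,\psi_n$, and the boundary classes;
\item[(b)] the classes $\ev_k^*D_i$, $\pi_*(\omega\cdot f^*D_i)$ and $\pi_*f^*\gamma$, where $\gamma$ runs over a basis of $H^4(X,\Q)$.
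\end{enumerate}
The boundary classes are pulled back from the smooth stack of prestable curves with a curve class on each component [Co]. There is one for non-separating nodes. There is also one for each unordered splitting of the genus, the markings and $\beta$ in which neither side has genus $0$, class $0$ and fewer than two markings.

\begin{tm}\label{t4}
Assume \eqref{stable} and $\beta\neq0$. The classes {\em (a)} and {\em (b)} span $H^2(M,\Q)$. If $g\geq3$ and all $a_i>0$, they form a basis, and
$$b_2(M)=\Big\lceil 2^{n-1}(g+1)\prod_i(a_i+1)\Big\rceil+1+(n+1)b_2(X)+b_4(X).$$
\end{tm}

When $X$ is a point, Theorems \ref{t2} and \ref{t4} correspond to results of Arbarello--Cornalba [AC] and Canning--Larson--Payne [CLP], which we use. In genus $0$, where $\cM$ is nonsingular, the divisor classes were found by Pandharipande for projective spaces [Pa]. Oprea used the comb locus to find generators for every $\GG/\PP$, and he found the relations for $\mathbf{SL}$ flags [O]. In genus $1$, Fontanari [Fo] and Song [S] studied the cohomology of the Vakil--Zinger desingularization for $X=\proj^r$. Song's methods also apply to the pure weight part of the homology of $\Mb_{1,n}(\proj^r,d)$. We know of no earlier treatment of the whole singular space in all genera.

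Some bound on the degree in Theorem \ref{t2} is needed. For $g=1$ and $n=11$, the non-zero group $H^{11}(\Mb_{1,11},\Q)$ injects into the cohomology of $F$, and hence of $M$. We do not determine the best bound. In particular, we do not decide whether $H^5(M,\Q)$ vanishes, as it does for the moduli of curves, or whether $H^4(M,\Q)$ is tautological.

\bigskip

The proofs use a maximal unipotent subgroup $\UU\subset\GG$ in place of the torus of [KP]. Its fixed locus in $M$ is exactly $F$. The idea that unipotent fixed points control $\pi_1$ is due to Horrocks [Ho], who applied it to Hilbert schemes; see also [CS] and [Gr]. Theorem \ref{t1} rests on this idea. For higher homology we classify the maps with a $1$-dimensional $\UU$-orbit, which reduces the problem to the target $\proj^1$. There we use the branch morphism of [FaP] and two theorems on Hurwitz spaces from [Kl] and [MP]. Related stratifications by collisions of branch points appear in [DE] and [Bi].

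\section{The unipotent action on $\GG/\PP$}\label{s1}

Varieties may be reducible, and they carry the analytic topology. We write $H_q(Y)$ for Borel--Moore homology with coefficients in a field $\Bbbk$, which is arbitrary until Section \ref{s5}. A closed subvariety $Y'\subset Y$ gives an exact sequence
\begin{equation}\label{les}
\cdots\to H_q(Y')\to H_q(Y)\to H_q(Y\setminus Y')\to H_{q-1}(Y')\to\cdots.
\end{equation}
In particular, $H_{2r}(Y)$ is spanned by algebraic cycles if $H_{2r}(Y')$ and $H_{2r}(Y\setminus Y')$ are. The unstable spaces $\Mb_{0,1}$ and $\Mb_{0,2}$ are read as points.

\begin{lm}\label{van}
Let a unipotent group act on $Y$ with all orbits of dimension at least $r$.
\begin{enumerate}
\item[(i)] If a sheaf $\mathcal A$ of abelian groups is constant on each orbit, then $H^q_c(Y,\mathcal A)=0$ for $q<2r$. In particular, $H_q(Y)=0$ for $q<2r$.
\item[(ii)] $H_{2r}(Y)$ is spanned by algebraic cycles.
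\end{enumerate}
\end{lm}

\bpf
By excision and Noetherian induction, we may replace $Y$ by a non-empty invariant open set. By Rosenlicht's theorem on generic quotients [R], we may then assume there is a smooth morphism $p:Y\to Z$ whose fibers are the orbits. These are affine spaces of some dimension $r'\geq r$. Base change gives $R^qp_!\mathcal A=0$ for $q<2r'$, which proves (i). The group $H_{2r}(Y)=H_{2r-2r'}(Z)$ is zero or is spanned by fibers.
\epf

\begin{lm}\label{arm}
The stack $\cMb_{h,k}$ is simply connected. So is the quotient of a product of coarse spaces $\Mb_{h,k}$ by a finite group permuting factors and markings.
\end{lm}

\bpf
The mapping class group surjects onto $\pi_1(\cMb_{h,k})$. It is generated by Dehn twists, which are loops around the boundary. Hence the stack and its coarse space are simply connected.

By Armstrong's theorem [Ar], the quotient is simply connected if every group element has a fixed point. Passing to the first return map on each cycle of factors, we need only consider a permutation of the markings of one factor $\Mb_{h,k}$. In genus $0$, a fixed point exists by the holomorphic Lefschetz formula. For $h>0$ and $k\geq2$, attach a curve of genus $h$ at the last marking of a fixed point in $\Mb_{0,k+1}$.
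\epf

We may take $\GG$ adjoint. Choose a maximal torus and a Borel subgroup $\TT\subset\BB\subset\PP$, and let $\UU$ be the unipotent radical of $\BB$. Let $\Delta\supset I$ index the simple roots, with reflections $s_j$, and let $W^\PP$ be the set of minimal coset representatives in the Weyl group. The $\UU$-orbits in $X$ are the cells $\UU wo$, $w\in W^\PP$, with closures $X_w$. We have $P_i=X_{s_i}$. The elements of $W^\PP$ of length $2$ are the $s_js_i$ with $i\in I$, $j\neq i$, and either $j\in I$ or $j$ adjacent to $i$.

\begin{lm}\label{teeth}
Let $\UU'\subset\UU$ be a closed subgroup. A point $[f]\in M$ is fixed by $\UU'$ if and only if each component of the domain either maps into $X^{\UU'}$ or is a {\em tooth}: a $\proj^1$ mapping birationally onto the closure of a $1$-dimensional $\UU'$-orbit, with no node or marking over the orbit itself.
\end{lm}

\bpf
The condition is clearly sufficient. Suppose $[f]$ is fixed. Since $\UU'$ is connected, it preserves the image of each component. It also fixes each point of the finite set of images of nodes, markings, and critical points of non-contracted components. An image which is not pointwise fixed is the closure of an orbit $\aff^1$. The component is unramified over this orbit, so it has degree $1$.
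\epf

Assume \eqref{stable} for the rest of the section. Taking $\UU'=\UU$ in Lemma \ref{teeth} gives
$$M^\UU=F.$$

Let $N\subset M\setminus F$ be the closed locus of points with $1$-dimensional $\UU$-orbit. The stabilizer of a point of $N$ is the kernel $\UU_\chi$ of a non-zero homomorphism
$$\chi=\sum_{j\in\Delta}c_jx_j:\UU\to\com,$$
where $x_j$ is the coordinate of the $j$th simple root. The line $[\chi]$ depends continuously on the point. The {\em support} of $\chi$ is $\{j:c_j\neq0\}$. Let $N_\chi=M^{\UU_\chi}\setminus F$ and $N_j=N_{x_j}$. Let $N_{ij}$ be the union of the $N_\chi$ with support $\{i,j\}$.

\begin{pr}\label{class}
$N$ is the disjoint union of the closed subsets $N_j$, $j\in\Delta$, and of the open subsets $N_{ij}$, where $\{i,j\}\subset I^+$ is a pair of non-adjacent roots. Up to homeomorphism:
\begin{enumerate}
\item[(A)] If $j\in I^+$, then $F\cup N_j=\Mb_{g,n+|a|-a_j}(P_j,a_j)/\prod_{i\neq j}\Sigma_{a_i}$.
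\item[(B)] If $j\in I^0$, then $F\cup N_j=F\times P_j$.
\item[(C)] If $j\notin I$, then $F\cup N_j=\big(\Mb_{g,n+|a|}\times\prod_i(\proj^1)^{a_i}\big)/\Sigma_a$, where $i$ runs over the elements of $I$ adjacent to $j$.
\item[(D)] $N_{ij}=\com^*\times N_{x_i+x_j}$. The second factor has one stratum for each $1\leq k\leq\min(a_i,a_j)$. It is a quotient of $\Mb_{g,n+|a|-k}\times\aff^k$ by a group permuting markings and coordinates.
\end{enumerate}
In {\em (A)--(C)}, $\UU$ acts through $x_j$ by translations of $\proj^1$, and $F$ is the fixed locus.
\end{pr}

\bpf
Since $\UU_\chi$ is normal in $\UU$, its orbits in the cell $\UU wo$ all have the same dimension. This dimension is $\ell(w)-1$ if $\UU_\chi$ contains the stabilizer of $wo$ in $\UU$, and $\ell(w)$ otherwise. The first case occurs exactly when $\ell(s_jw)<\ell(w)$ for all $j$ in the support. So orbits of dimension at most $1$ lie in cells with $\ell(w)\leq2$, and we can list them.

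Suppose the support is $\{j\}$. The fixed locus in $X$ is $P_j$ if $j\in I$, and is $o$ otherwise. Let $\GG_j$ be the rank $1$ subgroup of the root $j$; it normalizes $\UU_\chi$. The closures of the $1$-dimensional orbits are the curves $yP_i$ with $y\in\GG_j$ and $i\in I\setminus\{j\}$. The fixed point of $yP_i$ is $yo$. If $s_js_i\in W^\PP$, these curves are parameterized by $\GG_j/(\GG_j\cap\BB)=\proj^1$ and sweep out $X_{s_js_i}$. Otherwise they all equal $P_i$. By Lemma \ref{teeth}, attaching such teeth defines a bijective morphism from the right side to the left side in (A), (B) and (C). It is a homeomorphism by compactness.

Suppose the support is a non-adjacent pair $\{i,j\}\subset I$. Only $o$ is fixed. The orbit closures are the Schubert curves and the curves
$$\{c_ix+c_jy=t\}\subset P_i\times P_j=X_{s_is_j},\qquad t\in\aff^1.$$
The latter pass through $o=(\infty,\infty)$, have class $[P_i]+[P_j]$, and tend to $P_i\cup P_j$ as $t\to\infty$. Stratifying by the number $k$ of teeth of this kind gives the strata in (D). The $i$th fundamental coweight acts simply transitively on the lines $[\chi]$ with support $\{i,j\}$, which gives the factor $\com^*$.

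For any other support, only $o$ is fixed and the only orbit closures are the Schubert curves. Then $N_\chi$ is empty.
\epf

\section{Simple connectedness}\label{s2}

\noindent{\em Proof of Theorem \ref{t1}.}
It is enough to treat the stacks, since $\pi_1$ of a stack surjects onto $\pi_1$ of its coarse space. Forgetting a marking is proper and surjective with connected fibers, so it is surjective on $\pi_1$. We may therefore assume $n\geq3$. Let
$$\epsilon:\mathcal B=[\cMb_{g,n+|a|}/\Sigma_a]\to\cM$$
be the family of combs. It induces a homeomorphism of the coarse space onto $F$ and isomorphisms of automorphism groups.

Let $\mathcal L$ be a local system of vector spaces on $\cM$, of any rank. Let $\mathcal A$ be its direct image on $M$. Since $\UU$ is contractible, the pull-backs of $\mathcal L$ by the action and by the projection $\UU\times\cM\to\cM$ are isomorphic. Hence $\mathcal A$ is constant on $\UU$-orbits. Lemma \ref{van}, applied to $M\setminus F$ with $r=1$, gives
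$$H^0(\cM,\mathcal L)=H^0(M,\mathcal A)=H^0(F,\mathcal A)=H^0(\mathcal B,\epsilon^*\mathcal L).$$
Taking $\mathcal L$ constant shows that $\cM$ is connected. Taking the permutation representation on the cosets of $\epsilon_*\pi_1(\mathcal B)$ shows that $\epsilon_*$ is surjective. By Lemma \ref{arm}, $\pi_1(\mathcal B)=\Sigma_a$. It remains to kill the transpositions.

A transposition in $\Sigma_{a_i}$ is represented by an automorphism of a comb. In this comb, two teeth $P_i$ are attached to a contracted rational component with just one further special point, and the automorphism exchanges the two teeth. Choose coordinates $[x:z]$ on $P_i$ with $o=[1:0]$. Consider the conics
$$y^2=A^2x^2+Bxz+Cz^2,\qquad (A,B,C)\neq0,$$
mapped to $P_i$ by $[x:z]$ and marked at $[x:y:z]=[1:A:0]$. When the marking is at the node, we insert a contracted component. Rescaling $y$ shows that this family descends to the weighted projective stack $\mathcal P(1,2,2)$. Gluing the rest of the comb at the marking gives a morphism $\mathcal P(1,2,2)\to\cM$. It sends the involution of the point $(0,0,1)$ to our automorphism. As $\mathcal P(1,2,2)$ is simply connected, the transposition is trivial in $\pi_1(\cM)$.

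For a graph $\tau$, first add three markings at each vertex. A comb sends all its markings to $o$. So the $\UU$-fixed locus of the fiber product is the product of the comb loci of the vertices. The argument above now applies with $\mathcal B$ replaced by the corresponding product.
\epf

\section{Maps to $\proj^1$}\label{s3}

Let $\Aff$ be the group of maps $x\mapsto cx+t$ of $\aff^1=\proj^1\setminus\{\infty\}$. If a point $f$ is not fixed by the translations, $\langle f\rangle$ denotes the Borel--Moore class of its translation orbit.

\begin{lm}\label{cone}
Let $k\geq1$, and let $\phi:Y\to\Sym^k\aff^1$ be a proper $\Aff$-equivariant morphism. Assume $C=\phi^{-1}(k\cdot0)$ is simply connected. Let $L\subset Y$ be the preimage of the divisors with at least two distinct points. Then $H_q(Y)=0$ for $q<2$, and:
\begin{enumerate}
\item[(i)] If $L$ is empty, then $H_2(Y)=\Bbbk\langle f\rangle$ is $1$-dimensional for any $f\in Y$, and $H_3(Y)=0$.
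\item[(ii)] If $L$ has $c\geq1$ connected components, then $H_2(Y)=0$ and $\dim H_3(Y)=c-1$.
\end{enumerate}
\end{lm}

\bpf
We have $Y=\aff^1\times Y^0$, where $Y^0$ is the locus with barycenter $0$. So $H_q(Y)=H_{q-2}(Y^0)$. Scaling gives $Y^0\setminus C=\mathbb R_{>0}\times K$ with $K$ compact, and $L$ is homotopy equivalent to $K$. Sequence \eqref{les} reads
$$0=H_1(C)\to H_1(Y^0)\to H_0(K)\to H_0(C)\to H_0(Y^0)\to0.$$
Each ray has a limit in $C$, by properness. So the middle map sends each point of $K$ to the same generator of $H_0(C)$.
\epf

Let $d\geq1$. Let $Q$ be a space of stable maps of genus $g$ and degree $d$ to $\proj^1$ whose markings are divided into {\em colors}, the markings of each color being unordered. Add the images of the markings to the branch divisor of [FaP]. This defines an equivariant morphism $\spe$ from $Q$ to a symmetric power of $\proj^1$. The points of $\spe(f)$ are the {\em special values} of $f$. They are the images of the ramification points, nodes and markings.

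Consider a disk whose boundary contains no special value. The connected components of its preimage are the {\em pieces} of $f$ over the disk. A piece has a {\em type} $(h,\mu,\nu)$. Here $h$ is its arithmetic genus, $\mu=(\mu_1,\ldots,\mu_\ell)$ lists the degrees of its boundary circles, and $\nu$ is its number of markings. By Riemann--Hurwitz, the piece contributes the {\em weight}
$$2h-2+|\mu|+\ell+\nu$$
to the degree of $\spe(f)$ in the disk. In a continuous family, the pieces and their types persist as long as no special value crosses the boundary. Five types have names:
$$\begin{array}{c|ccccc}
&\text{trivial}&\mathsf t&\mathsf m&\mathsf e&\mathsf x\\ \hline
(h,\mu,\nu)&(0,(1),0)&(0,(2),0)&(0,(1),1)&(1,(1),0)&(1,(2),0)\\
\text{weight}&0&1&1&2&3
\end{array}$$
Over a small disk about a special value, $\mathsf t$ is a simple ramification point, $\mathsf m$ is a marking, and $\mathsf e$ is a contracted elliptic tail. Type $\mathsf x$ is an elliptic tail attached at a simple ramification point.

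Within a fiber of $\spe$, only the contracted subcurves can move. So each connected component of a fiber is a quotient as in Lemma \ref{arm}, and is simply connected.

Let $Q_k$ be the locus where $\spe(f)$ has degree $k$ in $\aff^1$. The unions $Q_0\cup\cdots\cup Q_k$ are closed. By Lemma \ref{teeth}, $Q_0$ is the fixed locus of the translations. A large circle cuts $f\in Q_k$ into {\em finite} pieces, which lie over $\aff^1$, and pieces at $\infty$. Their incidences, types and colors form a decorated bipartite graph $\Gamma$, which is locally constant on $Q_k$. Hence $Q_k$ is a disjoint union of open and closed subsets $Y_\Gamma$. For $k\geq1$, each $Y_\Gamma$ satisfies the hypotheses of Lemma \ref{cone}. Write $L_\Gamma$ for its subset $L$.

For a type $(h,\mu,\nu)$, let $Y(h,\mu,\nu)$ be the space of connected stable maps of genus $h$ with $\nu$ markings over $\aff^1$ and labelled nonsingular poles $q_1,\ldots,q_\ell$, where $f^*(\infty)=\sum\mu_iq_i$. Regarding the poles as markings, we see that it is itself a space $Y_\Gamma$. In general, gluing presents $Y_\Gamma$ as a finite group quotient of
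\begin{equation}\label{prod}
\prod_vY(h_v,\mu_v,\nu_v)\times\prod_w\Mb_{h_w,k_w}.
\end{equation}
Here $v$ runs over the finite pieces, and $w$ over the pieces at $\infty$.

We use two theorems about the Hurwitz action of the braid group on $b$-tuples of transpositions which generate $\Sigma_d$.
\begin{enumerate}
\item[(H1)] Two such tuples with the same product lie in the same orbit [Kl].
\item[(H2)] The stabilizer of such a tuple is generated by powers of half-twists [MP].
\end{enumerate}
The second is needed only in Section \ref{s6}.

Fix $Y=Y(h,\mu,\nu)$, of weight $k$. Call $f\in Y$ {\em simple} if each finite special value carries just one non-trivial piece, of type $\mathsf t$, $\mathsf m$ or $\mathsf e$. Let $Z_u$ be the set of simple maps with $u$ elliptic tails. Such a map is a nonsingular connected cover of genus $h-u$, simply branched over $\aff^1$, with markings and tails at general points. By (H1), $Z_u$ is connected.

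If $|\mu|=1$, only $Z_h$ occurs. If $|\mu|\geq2$, then $Z_u$ is non-empty for all $0\leq u\leq h$: start from a general rational function with poles $\mu$, and raise the genus by replacing a transposition with three copies of itself. For $|\mu|\geq2$ and $1\leq u\leq h$, define the {\em wall} $W_u$ like $Z_u$, except that one tail is attached at a ramification point.

\begin{lm}\label{smooth}
Let $\Phi$ be a connected component of a fiber of $\spe$ on $Y$. Then $\Phi$ meets some $\overline Z_u$. If $\Phi$ meets $W_u$, it meets both $\overline Z_u$ and $\overline Z_{u-1}$.
\end{lm}

\bpf
Inside $\Phi$, specialize each contracted subcurve to a rational curve with elliptic tails, or to a single elliptic tail. Replace the $u$ tails by markings. We obtain a point $f'$ of $Y'=Y(h-u,\mu,\nu+u)$ whose contracted subcurves all have genus $0$. This is an open condition. The weight of $Y'$ is $k-u$.

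The space $Y'$ is locally cut out by $|\mu|$ equations in a space of stable maps. Every component of that space has at least the expected dimension, which is $k-u+|\mu|$. So every component of $Y'$ has dimension at least $k-u$.

Now count parameters near $f'$. A map is determined up to finitely many choices by its special values and its contracted subcurves. A non-trivial piece of type $(0,\mu',\nu')$ with $\ell'$ boundary circles contributes at most $1+\max(0,\ell'+\nu'-3)$ parameters. This is at most its weight, with equality only in weight $1$. So the non-simple maps near $f'$ form a locus of dimension less than $k-u$, and $f'$ is a limit of simple maps. Restoring the tails proves the first claim.

A point of $W_u$ lies in $\overline Z_u$, since the tail can slide off the ramification point. Next remove that tail, and replace the transposition at the ramification point by three nearby copies of itself. This gives a point of $Z_{u-1}$. Let the three branch points collide. The pieces persist, so the limit lies in $\Phi$.
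\epf

\begin{lm}\label{link}
$Y(h,\mu,\nu)$ is connected. Its subset $L$ of maps with at least two finite special values is empty for the trivial type and for $\mathsf t$, $\mathsf m$, $\mathsf e$. For $\mathsf x$, it has one or two components. In all other cases, it is non-empty and connected.
\end{lm}

\bpf
Lemma \ref{smooth} shows that $Y$ is connected. The set $L$ is open and is a union of fibers of $\spe$. So $L$ is empty exactly when it contains no $Z_u$. The maps in $Z_u$ have $k-u$ finite special values, which gives the four empty cases. In the other cases, every non-empty $Z_u$ lies in $L$, and $\overline Z_u\cap L$ is connected. Consecutive sets $\overline Z_u\cap L$ are joined through the walls, provided the walls lie in $L$. Walls occur only when $h\geq1$ and $|\mu|\geq2$, and they lie in $L$ when $k>3$. The one remaining type is $\mathsf x$, for which $u$ is $0$ or $1$.
\epf

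Suppose $\Gamma$ has just one non-trivial finite piece, of type $\mathsf t$, $\mathsf m$, $\mathsf e$ or $\mathsf x$. Then every finite piece has one boundary circle, so there is only one piece at $\infty$. Thus $\Gamma$ is determined by the type and, for $\mathsf m$, by the color. We denote these graphs by the same letters. The graph $\mathsf t$ exists when $d\geq2$, the graph $\mathsf e$ when $g\geq1$, and the graph $\mathsf x$ when both conditions hold. The class $\langle f\rangle\in H_2(Q\setminus Q_0)$ is constant on the connected set $Y_\Gamma$, and we write it as $\langle\Gamma\rangle$.

\begin{pr}\label{line}
We have $H_3(Q\setminus Q_0)=0$. A basis of $H_2(Q\setminus Q_0)$ consists of one class $\langle\mathsf m\rangle$ for each color, together with $\langle\mathsf t\rangle$ if $d\geq2$, or $\langle\mathsf e\rangle$ if $d=1$ and $g\geq1$.
\end{pr}

\bpf
Suppose $\Gamma$ has two non-trivial finite pieces. The subset of \eqref{prod} where their barycenters differ is connected and dense, and it maps into $L_\Gamma$. So $L_\Gamma$ is non-empty and connected. If $\Gamma$ has only one non-trivial finite piece, Lemma \ref{link} applies. By Lemma \ref{cone}, the only strata which contribute in degrees at most $3$ are the following:
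\begin{enumerate}
\item[(i)] $Y_{\mathsf t}$, the $Y_{\mathsf m}$, and $Y_{\mathsf e}$. They lie in $Q_1\cup Q_2$, and each has $H_2=\Bbbk$ and $H_3=0$.
\item[(ii)] $Y_{\mathsf x}$. It lies in $Q_3$ and has $H_2=0$ and $\dim H_3\leq1$.
\end{enumerate}
If $\mathsf x$ does not occur, \eqref{les} completes the proof. If it occurs, it suffices to show
\begin{equation}\label{rel}
\langle\mathsf e\rangle=2\langle\mathsf t\rangle\quad\text{in }H_2(Q\setminus Q_0).
\end{equation}
Indeed, \eqref{rel} forces the boundary map $H_3(Y_{\mathsf x})\to H_2(Q_1\cup Q_2)$ to be injective, with image spanned by $\langle\mathsf e\rangle-2\langle\mathsf t\rangle$.

The closure of a translation orbit in $Q_k$ has degree $k$ with respect to $\spe^*\mathcal O(1)$. Take $f\in Y_{\mathsf x}$, and rescale its orbit closure by $c\to\infty$. The limit cycle $Z$ is effective and translation invariant. It has degree $3$ and represents $\langle\mathsf x\rangle$. Each component of $Z$ not contained in $Q_0$ is an orbit closure, so it has positive degree. The finite special values of $f$ drift apart under the rescaling. Keeping one of them at the origin produces a point of $Z$ which has just that finite special value.

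First take $f\in Y_{\mathsf x}$ with three simple branch points in $\aff^1$. Then $Z\subset Q_0\cup Y_{\mathsf t}$, so $\langle\mathsf x\rangle=3\langle\mathsf t\rangle$. Next take $f$ with one branch point and one elliptic tail, over distinct points. Then $Z$ contains an orbit in $Y_{\mathsf t}$ and an orbit in $Y_{\mathsf e}$. These already have total degree $3$, so $\langle\mathsf x\rangle=\langle\mathsf t\rangle+\langle\mathsf e\rangle$. This proves \eqref{rel}.
\epf

\section{Homology in degrees 2 and 3}\label{s4}

Assume \eqref{stable}. Lemmas \ref{arm} and \ref{cone} apply to a quotient $Y$ of $\Mb_{g,m}\times\aff^k$ by a group permuting markings and coordinates. They give
\begin{equation}\label{easy}
H_3(Y)=0,\qquad H_2(Y)=\begin{cases}\Bbbk&k=1,\\0&k\geq2.\end{cases}
\end{equation}

We now treat the cases (A)--(C) of Proposition \ref{class}. In case (A) we use Proposition \ref{line}. Here each of the $n$ markings has its own color, and there is one more color for each $i\in I^+\setminus\{j\}$. In cases (B) and (C) we use \eqref{easy}, stratifying (C) by the number of finite coordinates for each $i$. In all cases $H_3(N_j)=0$, and $H_2(N_j)$ has the following basis of orbit classes:
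\begin{enumerate}
\item[(A)] $\mathsf m_{k,j}$ for $1\leq k\leq n$; \ $\mathsf b_j$ if $g+a_j\geq2$; \ $\mathsf r_{ji}$ for $i\in I^+\setminus\{j\}$.
\item[(B)] $\mathsf z_j$.
\item[(C)] $\mathsf r_{ji}$ for $i\in I^+$ adjacent to $j$.
\end{enumerate}
Along $\mathsf m_{k,j}$, the $k$th marking moves on $P_j$. Along $\mathsf b_j$, a branch point or an elliptic tail moves on $P_j$. Along $\mathsf r_{ji}$, one tooth of class $[P_i]$ sweeps out $X_{s_js_i}$. Along $\mathsf z_j$, a whole comb is translated by $\GG_j$.

\begin{pr}\label{main}
For every field $\Bbbk$, we have $H_q(M\setminus F)=0$ for $q=0,1,3$. The group $H_2(M\setminus F)$ is spanned by the classes above, subject only to the relations $\mathsf r_{ij}=\mathsf r_{ji}$ for non-adjacent $i,j\in I^+$. Its dimension is $\rho$.
\end{pr}

\bpf
The cases $q=0,1$ follow from Lemma \ref{van}. The orbits in $M\setminus(F\cup N)$ have dimension at least $2$. So $H_q(N)\to H_q(M\setminus F)$ is bijective for $q=2$ and surjective for $q=3$. It is therefore enough to work with $N$.

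By (D) and \eqref{easy}, $\dim H_2(N_{x_i+x_j})\leq1$, and the lower groups vanish. The K\"unneth formula gives $H_2(N_{ij})=0$ and $\dim H_3(N_{ij})\leq1$. Thus \eqref{les} becomes
$$0\to H_3(N)\to\bigoplus_{\{i,j\}}H_3(N_{ij})\stackrel{\partial}{\longrightarrow}\bigoplus_jH_2(N_j)\to H_2(N)\to0.$$

Fix a non-adjacent pair in $I^+$. The curves $Ax+By=C$ in $P_i\times P_j$ pass through $o$ and are parameterized by $\proj^2$. Mark them at $o$, stabilize, and glue at the marking to a fixed comb of the complementary class. (If $g=0$ and $n+|a|=3$, this comb is just a marking or a tooth.) We obtain a morphism $\proj^2\to F\cup N$ under which only $[0:0:1]$ maps to $F$. The lines $A=0$ and $B=0$ represent $\mathsf r_{ji}$ and $\mathsf r_{ij}$. They are homologous, so $\mathsf r_{ji}-\mathsf r_{ij}$ lies in the image of $\partial$.

These differences are linearly independent, and there is one for each summand of the source of $\partial$. Hence $\partial$ is injective, and its image is their span. After the identifications, the classes $\mathsf r_{ji}$ correspond to the Schubert surfaces counted by $\rho'$. The dimension is therefore $\rho$.
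\epf

\noindent{\em Proof of Theorem \ref{t3}.}
We have $H_q(M\setminus F)=H_q(M,F;\Bbbk)$. Since Proposition \ref{main} holds over every field, the universal coefficient theorem gives
$$H_2(M,F;\Z)\cong\Z^\rho,\qquad H_3(M,F;\Z)=0.$$
Both $M$ and $F$ are simply connected. The exact sequence of the pair and the Hurewicz theorem complete the proof.
\epf

\section{Divisor classes}\label{s5}

From now on $\Bbbk=\Q$. We recall the main results of [AC]. The groups $H^1$ and $H^3$ of $\Mb_{g,m}$ vanish. The group $H^2$ is spanned by $\lambda$, the $\psi$ classes and the boundary classes, and these form a basis when $g\geq3$.

\bigskip

\noindent{\em Proof of Theorem \ref{t4}.}
Since $H^1(F)=0$, the kernel of $H^2(M)\to H^2(F)$ is $H^2(M,F)$. We show that the classes (a) span $H^2(F)$ and that the classes (b) span $H^2(M,F)$.

Pull the classes (a) back to $\Mb_{g,n+|a|}$. The classes $\lambda$, $\psi_k$ and the non-separating boundary class give the classes of the same name. Consider the splitting with one side of genus $0$, without markings, and of class $[P_i]$. It gives $-\sum\psi$, summed over the $a_i$ points where the teeth $P_i$ are attached. The other splittings give the sums over the $\Sigma_a$-orbits of separating boundary classes. So the classes (a) span
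$$H^2(F)=H^2(\Mb_{g,n+|a|})^{\Sigma_a},$$
and they form a basis when $g\geq3$.

The classes (b) vanish on $F$, because the handle of a comb is contracted to $o$ and the teeth do not vary. We pair them with the basis of Proposition \ref{main}.

The class $\pi_*f^*\gamma$ evaluates $\gamma$ on the surface swept out by a family of curves. The families $\mathsf m_{k,j}$ and $\mathsf b_j$ stay in $\bigcup P_i$, so they give zero. Up to positive factors, $\mathsf r_{ji}$ sweeps out $[X_{s_js_i}]$, and $\mathsf z_j$ sweeps out $\sum_{i\in I^+}a_i[X_{s_js_i}]$. These classes in $H_4(X)$ are non-zero, since $\beta\neq0$. Different basis elements involve disjoint sets of Schubert surfaces, so the classes are linearly independent.

The class $\ev_k^*D_i$ vanishes on every $\mathsf b_j$. It is non-zero on $\mathsf m_{k',j}$ exactly when $(k',j)=(k,i)$.

Finally, consider $\pi_*(\omega\cdot f^*D_i)$ on $\mathsf b_j$. On $\bigcup P_i$, the class $D_i$ is represented by a point $y\in P_i\setminus\{o\}$. We must find the degree of $\omega$ on the divisor $f^{-1}(y)$ in the total space of the family. On a component of this divisor which dominates the base, $df$ is a non-zero section of $\omega$. It vanishes just at ramification points and nodes. Any other component is an elliptic tail, on which $\omega$ has positive degree. The moving special value passes through $y$ exactly when $i=j$. So the degree is positive for $i=j$ and zero otherwise.

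The pairing is thus block triangular, and no non-zero element of $H_2(M,F)$ is annihilated by all the classes (b). Hence they span $H^2(M,F)$.

Suppose $g\geq3$ and all $a_i>0$. Then there are $(n+1)b_2(X)+b_4(X)=\rho$ classes in (b), so they form a basis of $H^2(M,F)$. There are $\lceil2^{n-1}(g+1)\prod(a_i+1)\rceil$ unordered splittings, of which $n+1$ are excluded. There are $n+2$ other classes in (a). Adding gives the formula for $b_2(M)$.
\epf

\section{Algebraic cycles}\label{s6}

The groups $H_2$ and $H_4$ of $\Mb_{g,m}$ are spanned by tautological cycles [CLP, Theorem 1.5]. The remaining ingredient for Theorem \ref{t2} concerns the space $Y=Y(h,\mu,\nu)$ of Section \ref{s3}. We keep the notation $L$, $K$, $C$, $Y^0$ of Lemma \ref{cone}. The quotient
$$R=L/\Aff=K/S^1$$
is a complete variety: it is projective over a weighted projective space.

For a nonsingular variety, $W_1H^1$ denotes the weight $1$ part of $H^1$. It consists of the classes which extend to a nonsingular compactification. It is a birational invariant, and it contains every class pulled back from a complete variety.

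\begin{lm}\label{hur}
Every class in $H^1(R,\Q)$ pulls back to zero on each $Z_u\subset L$. Each wall $W_u$ is connected.
\end{lm}

\bpf
Let $\mathcal H$ be the Hurwitz space of connected covers of genus $h-u$ which are simply branched over $\aff^1$, have sheets labelled near $\infty$, and have a fixed monodromy of type $\mu$ there. It is a finite \'etale cover of a configuration space, and it is connected by (H1). Let $\mathcal C\to\mathcal H$ be the universal complete curve. Then $Z_u$ is a finite group quotient of $Z'\times(\Mb_{1,1})^u$, where $Z'$ is open and dense in the fiber power $\mathcal C^{\nu+u}$. So it suffices to show $W_1H^1(\mathcal C^{\nu+u})=0$.

The local system of $H^1$ of the fibers of $\mathcal C$ has no invariants. This is clear in genus $0$. In general, take a tuple of genus $0$ and replace its first entry by $2(h-u)+1$ copies of itself. The half-twists between consecutive copies lift to Dehn twists along a chain of $2(h-u)$ curves. These curves form a homology basis, and an invariant class vanishes on each of them. By the Leray spectral sequence, $H^1(\mathcal C^{\nu+u})=H^1(\mathcal H)$.

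By (H2), $\pi_1(\mathcal H)$ is generated by powers of half-twists. Each is freely homotopic to a loop around a puncture of an algebraic curve in $\mathcal H$, along which two branch points collide. A class which extends to a compactification vanishes on such a loop. Hence $W_1H^1(\mathcal H)=0$.

For the second claim, we must show that $\pi_1(\mathcal H)$ acts transitively on the branch points. Suppose two transpositions of a tuple share a letter. They can be braided into adjacent positions without changing either of them. The cube of the half-twist between them then fixes the tuple and exchanges the two branch points. Since the transpositions generate a transitive group, any two are linked by a chain of such pairs.
\epf

\begin{pr}\label{four}
For every non-trivial type, $H_4(Y(h,\mu,\nu))$ is spanned by algebraic cycles.
\end{pr}

\bpf
We have $H_4(Y)=H_2(Y^0)$, and $H_2(C)$ is spanned by algebraic cycles. So it suffices to show that $H_2(Y^0\setminus C)=H_1(K)$ is spanned by the classes of $\com^*$-orbits. By the Gysin sequence of $K\to R$, this holds if every class in $H^1(R,\Q)$ pulls back to zero on $L$.

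Represent such a pull-back by a principal bundle $\mathcal T\to L$ for the discrete group $\Q$. By Lemma \ref{hur}, $\mathcal T$ has a section $\sigma_u$ over each $Z_u$. Let $\sigma$ be the resulting section over $Z=\coprod Z_u$. We adjust the $\sigma_u$ by constants so that $\sigma$ extends to $L$.

For $f\in L$, choose small disjoint disks around its finite special values. Consider the maps whose divisor $\spe$ has the same degree in each disk as $\spe(f)$. Let $V(f)$ be the connected component of $f$ in this open set. Since $\spe$ is proper, these sets form a neighborhood basis of the fiber component $\Phi$ through $f$. As $\Phi$ is simply connected, $\mathcal T$ is trivial over $V(f)$ when the disks are small. In a trivialization, $\sigma$ becomes a locally constant function on $Z\cap V(f)$. This set is non-empty by Lemma \ref{smooth}.

All maps in $V(f)$ agree outside the disks and have the same pieces inside them. We claim:
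\begin{enumerate}
\item[$(*)$] Two points of $Z\cap V(f)$ with the same number of elliptic tails in each piece are joined by a path in $Z\cap V(f)$.
\end{enumerate}
Different pieces over one disk involve disjoint sheets, so they can be treated separately. In a given piece, the two tuples of transpositions have the same length and the same product, and both are transitive on the sheets of the piece. By (H1), a braid inside the disk carries one to the other. The markings and tails can then be moved into position, because the piece is connected. This proves $(*)$.

Suppose $W_u\subset L$, and let $w\in W_u$. By $(*)$ and Lemma \ref{smooth}, $Z\cap V(w)$ consists of two connected sets, one in $Z_u$ and one in $Z_{u-1}$. The difference between the two values of $\sigma$ is a locally constant function of $w$. It is constant because $W_u$ is connected. Adjusting $\sigma_1,\sigma_2,\ldots$ in turn, we make all these differences zero.

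Now $\sigma$ is constant on every $Z\cap V(f)$. Indeed, consider a tail in a piece of degree at least $2$. It can slide to a ramification point of that piece, giving a wall point in $V(f)$. Crossing the wall replaces the tail by two branch points and does not change the value of $\sigma$. We may thus remove all tails from the pieces of degree at least $2$. In a piece of degree $1$, the number of tails equals the genus. So $(*)$ shows that all the resulting points give the same value.

Hence $\sigma$ extends uniquely over each $V(f)$. Two such extensions agree near any point $f'$ of their overlap, since the overlap contains a small $V(f')$, which is connected and meets $Z$. So $\mathcal T$ has a section over $L$ and is trivial.
\epf

\noindent{\em Proof of Theorem \ref{t2}.}
Suppose \eqref{stable} fails. Then $g=0$, and $M$ has quotient singularities. The surjection $\Mb_{0,3}(X,\beta)\to M$ is therefore surjective on rational homology. So we may assume \eqref{stable}.

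The rational homology of $F$ in degrees at most $4$ is spanned by algebraic cycles, by [AC] and [CLP]. Proposition \ref{main} then settles the degrees at most $3$. In degree $4$, it suffices by \eqref{les} to treat each stratum of $M\setminus F$. The property passes to finite group quotients.

The open set $M\setminus(F\cup N)$ is covered by Lemma \ref{van}(ii). In cases (B)--(D) of Proposition \ref{class}, the strata are finite quotients of
$$\Mb_{g,m}\times\aff^k\quad\text{or}\quad\com^*\times\Mb_{g,m}\times\aff^k,\qquad k\geq1.$$
The K\"unneth formula applies, since $H_1(\Mb_{g,m})=0$ and $H_0(\com^*)=0$.

In case (A), the strata are finite quotients of the products \eqref{prod}. A trivial finite piece contributes a point. A non-trivial one has $H_0=H_1=0$, and its $H_2$ and $H_4$ are spanned by algebraic cycles, by Lemma \ref{cone} and Proposition \ref{four}. Every factor has $H_1=0$, so no odd K\"unneth terms occur in degree $4$. Thus $H_4$ of the product is spanned by algebraic cycles.

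Finally, cycle classes in $H_{2r}(M)$ have Hodge type $(-r,-r)$. Dualizing gives the statement about cohomology.
\epf

\end{document}
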